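\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\id}{\operatorname{id}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hQ}{\widehat{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
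\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$KK$-duality without regularity]{$KK$-duality for all contracting self-similar groupoid actions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Buss, Gon\c{c}alves, Hume, Sims and Whittaker proved a $KK$-duality theorem for faithful, regular, contracting self-similar groupoid actions on strongly connected finite graphs. We show that contraction alone is enough.

To each contracting action $(G,E)$ on a finite graph with no sources we attach a Cuntz--Pimsner algebra $\hO(G,E)$ built from its limit orbispace, and we prove that it is $KK$-dual to $\Oo(G,E)$. The duality reverses the lattices of gauge-invariant ideals and passes to every gauge-invariant subquotient, including the essential algebra of a non-Hausdorff groupoid of germs. All of these algebras satisfy the UCT, have finitely generated $K$-theory, and are $KK$-dual to themselves.
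\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A contracting self-similar group gives rise to two dynamical systems. The group acts on right-infinite words, and the shift acts on the limit space, a quotient of the space of left-infinite words that is often a Julia set \cite{Nek05}. The $C^*$-algebras of these systems are related by $KK$-duality, the noncommutative form of Spanier--Whitehead duality \cite{KS}. The prototype is Kaminker and Putnam's duality for Cuntz--Krieger algebras \cite{KP}, which was extended to the Ruelle algebras of irreducible Smale spaces in \cite{KPW}. Nekrashevych \cite{Nek09} used Smale spaces to treat contracting groups that are recurrent and regular. The most general result we know of is due to Brownlowe, Buss, Gon\c{c}alves, Hume, Sims and Whittaker \cite[Theorem~8.1]{BBGHSW}. It says that if a groupoid $G$ acts faithfully and self-similarly on a strongly connected finite graph $E$, and the action is contracting and regular, then $\Oo(G,E)$ is $KK$-dual to the Deaconu--Renault algebra of the shift on the limit space $\Jj$.

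Regularity is a serious restriction. It excludes the Grigorchuk group, and the iterated monodromy group of any post-critically finite rational map with a critical point in its Julia set. Without it the shift on $\Jj$ is not a local homeomorphism \cite[Proposition~4.8]{BBGHSW}, so neither the Smale space nor the dual algebra is available. The groupoid of germs can also be non-Hausdorff, and $\Oo(G,E)$ can then differ from its simple, or \emph{essential}, quotient. Recent work in this setting has addressed simplicity and the singular ideal \cite{GNSV,Aakre,GH,Hume}, as well as amenability and the $K$-theory of particular examples \cite{MS}.

In this paper we remove regularity, strong connectivity and faithfulness. We define $\hO(G,E)$ using the limit space together with its isotropy groups; in the regular case it is Morita equivalent to the dual algebra of \cite{BBGHSW}. Our main theorem, Theorem~\ref{thm:main}, says that $\Oo(G,E)$ and $\hO(G,E)$ are $KK$-dual for \emph{every} contracting action on a finite graph with no sources. It also provides an inclusion-reversing bijection $I\mapsto I^\perp$ between their gauge-invariant ideals such that $I_2/I_1$ is $KK$-dual to $I_1^\perp/I_2^\perp$ whenever $I_1\subseteq I_2$. Each such subquotient satisfies the UCT and has finitely generated $K$-groups of equal rank, and so it is $KK$-dual to itself. For a faithful action on a strongly connected graph that is not a simple cycle, Theorem~\ref{thm:ess} shows that the essential algebra is stably isomorphic to its dual, an explicit corner of $\hO(G,E)$. For regular actions, self-duality was deduced in \cite{BBGHSW} from the work of Proietti and Yamashita \cite{PY} on Smale spaces.

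Our proof uses no Smale space. We follow the strategy of \cite{KP}: left and right creation operators on a Fock space give the $K$-homology class, a partial isometry pairing the two sets of generators gives the $K$-theory class, and a twist by the gauge action identifies their product. Rennie, Robertson and Sims \cite{RRS} developed this strategy for Cuntz--Pimsner algebras whose coefficient algebras already satisfy duality. We cannot assume this of $C^*(G)$, and contraction takes its place. The new ingredient is a pair of sequences of isometries that convert the creation operators, asymptotically, into multiplication in $\Oo(G,E)$ and in $\hO(G,E)$. They are built from a cut-off function for a proper action, as is the Mishchenko projection used in the duality of Nishikawa and Proietti \cite{NP} for groups.

Examples show that the form of the theorem is forced. The Grigorchuk and Grigorchuk--Erschler groups have the same limit dynamical system but different $K$-theory, so no algebra defined from that system alone can be the dual in general (Example~\ref{ex:spinal}). Duality can fail for non-contracting actions, and for quotients by ideals that are not gauge invariant (Example~\ref{ex:sharp}). We do not address the separate question, raised in \cite{Nek15}, of duality for arbitrary hyperbolic groupoids.

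Section~\ref{sec:background} contains background. Section~\ref{sec:limit} adapts Nekrashevych's limit $G$-space to groupoids, and Section~\ref{sec:dual} defines $\hO(G,E)$. In Section~\ref{sec:system} we construct the creation operators and the isometries, and in Section~\ref{sec:ideals} we use them to study ideals. The main theorem is proved in Section~\ref{sec:duality}. Section~\ref{sec:ess} treats the essential algebra and ends with the examples.

\section{Background}\label{sec:background}

\subsection{Self-similar groupoid actions}

Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph with no sources, so each $vE^1=r^{-1}(v)$ is nonempty. Sinks are allowed. As in \cite{BBGHSW}, paths $e_1\cdots e_n$ satisfy $s(e_i)=r(e_{i+1})$, and $E^n$, $E^*$, $E^\infty$ and $E^{-\infty}$ denote the sets of length-$n$, finite, right-infinite and left-infinite paths.

Let $G$ be a countable groupoid with unit space $E^0$, whose range and source maps we also call $r$ and $s$. A \emph{self-similar action} $(G,E)$ consists of an action $(g,e)\mapsto g\cdot e$ on $E^1$, defined when $s(g)=r(e)$ and with $r(g\cdot e)=r(g)$, and restrictions $g|_e\in G$ satisfying
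\[
s(g|_e)=s(e),\qquad r(g|_e)=s(g\cdot e),\qquad (gh)|_e=g|_{h\cdot e}\,h|_e
\]
(see \cite{LRRW,MS}). These extend to paths by $g\cdot(e\mu)=(g\cdot e)(g|_e\cdot\mu)$ and $g|_{e\mu}=(g|_e)|_\mu$.

The action is \emph{faithful} if only units act trivially on paths. It is \emph{regular} if, whenever $g$ fixes $x\in E^\infty$, its restriction to some initial segment of $x$ is a unit. It is \emph{contracting} if there is a finite set $\Nn\subseteq G$ such that, for each $g$, we have $g|_\mu\in\Nn$ for all sufficiently long $\mu$. From now on $(G,E)$ is contracting and $\Nn$ is any such set, for instance the nucleus. The restrictions of the elements of a finite set then form a finite set. For faithful contracting actions, countability of $G$ is automatic.

Let $P$ be the category of formal products $\mu g$, where $\mu\in E^*$, $g\in G$ and $s(\mu)=r(g)$, with composition
\[
(\mu g)(\nu h)=\big(\mu(g\cdot\nu)\big)\big(g|_\nu h\big).
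\]
It contains $E^*$ and $G$. Put $|\mu g|=|\mu|$ and $P_n=\{w\in P\mid |w|=n\}$. The category $P$ is left cancellative, we have $P_{m+n}=P_mP_n$, and
\begin{equation}\label{eq:factor}
uw=u'w'\text{ and }|u|\le|u'|\quad\Longrightarrow\quad u'=uz\text{ and }w=zw'\text{ for a unique }z\in P.
\end{equation}

The algebra $\Oo(G,E)$ of \cite{LRRW,BBGHSW}, which we abbreviate to $\Oo$, is the universal $C^*$-algebra generated by elements $t_w$, $w\in P$, such that the $t_v$, $v\in E^0$, are mutually orthogonal projections and
\[
t_wt_{w'}=\delta_{s(w),r(w')}t_{ww'},\qquad t_w^*t_w=t_{s(w)},\qquad t_v=\sum_{e\in vE^1}t_et_e^*.
\]
In the notation of those papers, $t_{\mu g}=s_\mu u_g$. We have $t_{wg}t_{wg}^*=t_wt_w^*$ and $\sum_{\mu\in E^n}t_\mu t_\mu^*=1$. If $|u|\le|u'|$, then $t_u^*t_{u'}$ equals $t_z$ when $u'=uz$ and is zero when $u'\notin uP$. The gauge action is given by $\gamma_\lambda(t_w)=\lambda^{|w|}t_w$ for $\lambda\in\TT$.

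\subsection{Cuntz--Pimsner algebras}

Ideals are closed and two-sided. We write $\odot$ and $\otimes$ for the algebraic and minimal tensor products. An element $b$ of an algebra with a circle action $\gamma$ is \emph{homogeneous of degree $k$} if $\gamma_\lambda(b)=\lambda^kb$. An invariant ideal is the closed span of its homogeneous elements.

Let $\Yy$ be a correspondence over a separable algebra $A$ whose left action is injective and by compact operators. We use three facts from \cite[Sections~6--8]{Kat}. A covariant representation of $\Yy$ that is injective on $A$ and admits a gauge action generates a copy of $\Oo_\Yy$. If $A$ is of type~I, then $\Oo_\Yy$ is nuclear and satisfies the UCT. There is a six-term exact sequence relating $K_*(\Oo_\Yy)$ to the map $1-[\Yy]$ on $K_*(A)$.

\subsection{$KK$-duality}

Let $S=C_0(\TT\setminus\{1\})$ and let $U$ be the unilateral shift. The map $f\mapsto f(U)$ into the Calkin algebra defines an invertible class $\mathfrak t\in KK^1(S,\CC)$. We use it to identify $KK^1(\CC,C)$ with $KK(S,C)$, and $KK^1(S\otimes C,C)$ with $KK(C,C)$.

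Let $B$ and $D$ be separable and nuclear, and let $\beta\in KK(S,B\otimes D)$ and $\mu\in KK^1(B\otimes D,\CC)$. The class $\beta\otimes_D\mu\in KK^1(S\otimes B,B)$ is the Kasparov product of $\beta\otimes\id_B$ with $\mu$, applied to the copy of $D$ and the second copy of $B$. The class $\beta\otimes_B\mu$ is defined symmetrically. As in \cite{KPW,BBGHSW}, we call $B$ and $D$ \emph{$KK$-dual} if there are such classes with
\[
\beta\otimes_B\mu=\id_D\qquad\text{and}\qquad\beta\otimes_D\mu=-\id_B.
\]
Then $KK^*(B,C)\cong K_{*+1}(D\otimes C)$ for every separable $C$, and likewise with $B$ and $D$ exchanged. The next lemma collects standard consequences.

\begin{lem}\label{lem:standard}
Suppose that $\beta,\mu$ implement a $KK$-duality between $B$ and $D$, and that $D$ satisfies the UCT. Then $B$ satisfies the UCT, both algebras have finitely generated $K$-theory, and $\rank K_0(B)-\rank K_1(B)$ equals the index pairing $\langle\beta,\mu\rangle$ up to sign. If this pairing vanishes, then $K_i(B)\cong K_i(D)$ for $i=0,1$, and so $B$ and $D$ are $KK$-equivalent.
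\end{lem}
\begin{proof}
If $K_*(C)=0$, then $KK^*(B,C)\cong K_{*+1}(D\otimes C)=0$ by the K\"unneth theorem. So $B$ satisfies the UCT \cite[Section~23.10]{Bl}. The algebra $D$ is $KK$-equivalent to an inductive limit of commutative algebras $D_i$ with finitely generated $K$-theory. By continuity $\beta$ comes from some $K_1(B\otimes D_i)$, so $\id_D=\beta\otimes_B\mu$ factors through $D_i$. Thus $K_*(D)$ is finitely generated, and by symmetry so is $K_*(B)$.

Emerson's Lefschetz theorem \cite[Section~2]{Em} says that, up to a sign convention, the graded trace of $f\in KK(B,B)$ on $K_*(B)\otimes\CC$ is $\langle(f\otimes\id)_*\beta,\mu\rangle$. Taking $f=\id_B$ gives the rank formula. Finally, $K_i(D)\cong K^{i+1}(B)\cong\operatorname{Hom}(K_{i+1}(B),\ZZ)\oplus\operatorname{Ext}(K_i(B),\ZZ)$, which is isomorphic to $K_i(B)$ when the ranks agree.
\end{proof}

\section{The limit $G$-space of a self-similar groupoid action}\label{sec:limit}

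For groups, the construction in this section is due to Nekrashevych \cite[Chapter~3]{Nek05}. We give proofs because we need it for groupoids and for non-faithful actions.

Let $\Omega$ be the set of formal products $xg$ with $x=\cdots x_{-2}x_{-1}\in E^{-\infty}$, $g\in G$ and $s(x)=r(g)$, topologised as a subspace of $E^{-\infty}\times G$. For $\omega=xg$ put $s(\omega)=s(g)$ and $\omega_n=x_{-n}\cdots x_{-1}g\in P_n$; in particular $\omega_0=g$. The category $P$ acts continuously on the right of $\Omega$, and $(\omega w)_{n+|w|}=\omega_nw$.

\begin{lem}\label{lem:nucleus}
Let $F\subseteq G$ be finite and let $m\ge0$. There exists $n_0$ such that, for all $n\ge n_0$ and all $\omega,\omega'\in\Omega$, if $\omega'_n\in F\omega_n$ then $\omega'_m\in\Nn\omega_m$.
\end{lem}
\begin{proof}
Write $\omega_n=\mu\omega_m$ with $\mu\in E^{n-m}$. If $\omega'_n=k\omega_n=(k\cdot\mu)k|_\mu\omega_m$, then $\omega'_m=k|_\mu\omega_m$. For large $n$ we have $k|_\mu\in\Nn$ for all $k\in F$.
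\end{proof}

Write $\omega\sim\omega'$ if $\omega'_n\in\Nn\omega_n$ for all $n$. By Lemma~\ref{lem:nucleus}, this holds if and only if there is a finite set $F$ with $\omega'_n\in F\omega_n$ for infinitely many $n$. So $\sim$ is a $P$-invariant equivalence relation that does not depend on $\Nn$.

\begin{dfn}
The \emph{limit $G$-space} of $(G,E)$ is $\Xx=\Omega/{\sim}$. We write $q:\Omega\to\Xx$ for the quotient map, and $[\xi]$ for the $G$-orbit of $\xi\in\Xx$.
\end{dfn}

\begin{prp}\label{prp:X}
\begin{enumerate}
\item The map $q$ is proper, and $\Xx$ is second countable, locally compact and Hausdorff.
\item The category $P$ acts continuously on $\Xx$, and $G$ acts properly. The quotient $\Xx/G$ is compact, and is the limit space $\Jj$ of \cite[Definition~3.2]{BBGHSW}.
\item For each $n$ we have $\Xx=\Xx P_n$. If $w,w'\in P_n$, then $\xi w=\xi'w'$ if and only if $\xi'=\xi g$ and $w=gw'$ for some $g\in G$.
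\end{enumerate}
\end{prp}
\begin{proof}
(1) The relation $\sim$ is closed. Since $\omega\sim\omega'$ implies $\omega'_0\in\Nn\omega_0$, the coordinate projections of its graph are proper. So $q$ is a closed map with compact fibres, and such maps preserve the listed properties.

(2) Continuity follows from $P$-invariance of $\sim$. Each compact subset of $\Xx$ lies in a set $K=q(E^{-\infty}F)$ with $F$ finite, and $Kg\cap K\ne\varnothing$ implies $g\in F^{-1}\Nn F$. So $G$ acts properly and $\Xx/G$ is Hausdorff. The continuous surjection $E^{-\infty}\to\Xx/G$ is therefore a quotient map. Paths $x$ and $y$ are asymptotically equivalent in the sense of \cite{BBGHSW} if $k_n\cdot(x_{-n}\cdots x_{-1})=y_{-n}\cdots y_{-1}$ for all $n$, with the $k_n$ in a finite set. This certainly holds if $x\sim yg$. Conversely, if it holds, then the restrictions $k_n|_{x_{-n}\cdots x_{-1}}$ take some value $g$ infinitely often, and $x\sim yg$.

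(3) If $\omega=xg$, then $q(\omega)=q(\cdots x_{-n-2}x_{-n-1})\omega_n$. Now suppose that $\omega w\sim\omega'w'$. For each $m$ there is $k\in\Nn$ with $k\omega_mw=\omega'_mw'$. By \eqref{eq:factor}, $\omega'_m=k\omega_mg_m$ and $w=g_mw'$ for some $g_m\in G$. Then $\omega'_0=k'\omega_0g_m$ for a restriction $k'$ of $k$, so the $g_m$ lie in a finite set. If $g$ occurs infinitely often, then $\omega'\sim\omega g$. The converse is clear.
\end{proof}

By (3), the formula $\sigma([\xi w])=[\xi]$ for $w\in P_1$ defines a map $\sigma:\Jj\to\Jj$. It is induced by the shift on $E^{-\infty}$, so it is continuous. All of our estimates come from the next lemma.

\begin{lem}\label{lem:contract}
Let $f\in C_c(\Xx)$ and let $K\subseteq\Xx$ be compact. Then
\[
\sup\big\{|f(\xi w)-f(\xi'w)|\ \big|\ \xi,\xi'\in K,\ w\in P_n,\ s(\xi)=s(\xi')=r(w)\big\}\to0\quad\text{as }n\to\infty.
\]
\end{lem}
\begin{proof}
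Otherwise there are $\varepsilon>0$, points $\omega^i,\omega'^i\in q^{-1}(K)$, and $w_i\in P$ with $|w_i|\to\infty$, such that $\alpha^i=\omega^iw_i$ and $\alpha'^i=\omega'^iw_i$ satisfy $|f(q(\alpha^i))-f(q(\alpha'^i))|\ge\varepsilon$. We may assume that $q(\alpha^i)\in\supp f$, so the $\alpha^i$ lie in a compact set. We have $\alpha'^i_{|w_i|}=\omega'^i_0(\omega^i_0)^{-1}\alpha^i_{|w_i|}$, and the elements $\omega'^i_0(\omega^i_0)^{-1}$ lie in a finite set. By Lemma~\ref{lem:nucleus}, for each $m$ we have $\alpha'^i_m\in\Nn\alpha^i_m$ for large $i$. Taking $m=0$ shows that the $\alpha'^i$ also lie in a compact set. Along a subsequence $\alpha^i\to\alpha$ and $\alpha'^i\to\alpha'$, and then $\alpha\sim\alpha'$. This contradicts continuity of $f\circ q$.
\end{proof}

\begin{ntn}\label{ntn:kappa}
For compact $K\subseteq\Xx$, let $M(K)$ be the number of $g\in G$ with $Kg\cap K\neq\varnothing$. For each $\xi$ there are at most $M(K)$ elements $g$ with $\xi g\in K$.

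If $K=q(E^{-\infty})$, then $Kg\cap K\ne\varnothing$ implies $g\in\Nn$. By properness, the same is true of a small compact neighbourhood of $K$. Normalising a function that is supported there and positive on $K$, we obtain $\kappa\in C_c(\Xx)$ with $\kappa\ge0$,
\begin{equation}\label{eq:cutoff}
\sum_{g\in s(\xi)G}\kappa(\xi g)^2=1\quad\text{for all }\xi\in\Xx,
\end{equation}
and $\kappa(\xi)\kappa(\xi g)=0$ whenever $g\notin\Nn$. We fix $\kappa$ from now on.
\end{ntn}

\section{The dual algebra}\label{sec:dual}

Let $Y_n$ be the space of continuous compactly supported functions on $\{(\xi,w)\in\Xx\times P_n\mid s(\xi)=r(w)\}$. We think of $(\xi,w)$ as an arrow from $\xi$ to $\xi w$, and terms containing undefined products are read as zero. For $F\in Y_k$, define
\begin{align}
(FF')(\xi,z)&=\sum_{w'w=z}F(\xi w',w)F'(\xi,w')&&\text{for }F'\in Y_l,\label{eq:prod}\\
(F^*F')(\xi,z)&=\sum_{w\in P_k}\overline{F(\xi z,w)}\,F'(\xi,zw)&&\text{for }F'\in Y_{k+l}.\label{eq:inner}
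\end{align}
Then $FF'\in Y_{k+l}$ in the first case, and $F^*F'\in Y_l$ in the second, by properness. The space $Y_0$ is the convolution algebra of the proper \'etale groupoid $\Xx\rtimes G$, the \emph{limit orbispace}. Its $C^*$-algebra $A$ is separable and of type~I. The subalgebra $C_c(\Xx)\subseteq Y_0$ contains an approximate identity for $A$, and $(\varphi F)(\xi,w)=\varphi(\xi w)F(\xi,w)$ for $\varphi\in C_c(\Xx)$.

For $\xi\in\Xx$ and $F\in Y_k$, define an operator on $\ell^2(s(\xi)P)$ by
\[
R_\xi(F)\delta_u=\sum_{w\in P_k}F(\xi u,w)\delta_{uw}.
\]
On $Y_0$ this is the direct sum of the regular representations of $\Xx\rtimes G$ at the points $\xi\mu$, $\mu\in s(\xi)E^*$. Using \eqref{eq:factor}, we have $R_\xi(FF')=R_\xi(F)R_\xi(F')$ and $R_\xi(F^*F')=R_\xi(F)^*R_\xi(F')$, at first on finitely supported vectors. It follows that $R_\xi(F)$ is bounded, that $F^*F\ge0$ in $A$, and that $\|F^*F\|=\sup_\xi\|R_\xi(F)\|^2$. So $Y_1$ completes to a correspondence $\Yy$ over $A$. Products of $n$ elements of $Y_1$ span $Y_n$, so $\Yy^{\otimes n}$ is the completion of $Y_n$.

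For $w\in P_n$, define $\hat t_w\in Y_n$ by $\hat t_w(\xi,w')=\delta_{w,w'}\kappa(\xi)$.

\begin{lem}\label{lem:frame}
Let $\varphi\in C_c(\Xx)$. Then $\varphi\hat t_w=0$ for all but finitely many $w\in P_n$, and $\varphi F=\sum_{w\in P_n}(\varphi\hat t_w)(\hat t_w^*F)$ for $F\in Y_n$. The left action of $A$ on $\Yy$ is injective and by compact operators.
\end{lem}
\begin{proof}
The first assertion follows from properness. We have
\[
\big(\hat t_w(\hat t_w^*F)\big)(\xi,z)=\sum_{g:\,gw=z}\kappa(\xi g)^2F(\xi,z),
\]
and by \eqref{eq:cutoff} the sum over $w$ is $F(\xi,z)$. So $C_c(\Xx)$, and hence $A$, acts by compact operators. If $a\Yy=0$, then each $R_\xi(a)$ vanishes on $\ell^2(s(\xi)P_1)$. So $a$ vanishes in the regular representation at every point $\xi e$. These points meet every orbit by Proposition~\ref{prp:X}(3), so $a=0$.
\end{proof}

\begin{dfn}\label{dfn:dual}
The \emph{dual algebra} $\hO=\hO(G,E)$ is the Cuntz--Pimsner algebra of $\Yy$.
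\end{dfn}

The algebra $\hO$ is separable and nuclear. We regard each $Y_n$ as a subspace of $\hO$, consisting of elements of degree $n$, and then \eqref{eq:prod} and \eqref{eq:inner} hold in $\hO$. Covariance shows that $Y_n\hO$ has dense span, so Lemma~\ref{lem:frame} gives $\varphi=\sum_{w\in P_n}\varphi\hat t_w\hat t_w^*$ for $\varphi\in C_c(\Xx)$. Hence
\begin{equation}\label{eq:frame}
\sum_{w\in P_n}\hat t_w\hat t_w^*=1\quad\text{strictly in the multiplier algebra of }\hO.
\end{equation}

We now compare $\hO$ with the dual algebra of \cite{BBGHSW}. For $f\in C(\Jj)$, define $f_n\in Y_n$ by $f_n(\xi,w)=\kappa(\xi)f([\xi w])\kappa(\xi w)$. By \eqref{eq:cutoff}, the map $f\mapsto f_0$ is an injective homomorphism $C(\Jj)\to A$. We write $p_\Jj$ for the image of $1$.

\begin{prp}\label{prp:regular}
If $(G,E)$ is faithful and regular, then $p_\Jj$ is full in $\hO$, and $p_\Jj\hO p_\Jj$ is isomorphic to the $C^*$-algebra of the Deaconu--Renault groupoid of $(\Jj,\sigma)$.
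\end{prp}
\begin{proof}
Suppose that $q(x)g=q(x)$ with $x\in E^{-\infty}$. Then for each $n$ some $k\in\Nn$ fixes $x_{-n}\cdots x_{-1}$ and has restriction $g$ there. By regularity and compactness, an element of $\Nn$ that fixes a long enough path restricts to a unit along it \cite[Lemma~4.4]{BBGHSW}. So $G$ acts freely on $\Xx$. The irreducible representations of $A$ are then the regular ones, and $p_\Jj$ has rank one in each. Hence $p_\Jj$ is full in $A$, and so in $\hO$.

For $F\in Y_n$ we have
\[
(p_\Jj Fp_\Jj)(\xi,z)=\kappa(\xi)\kappa(\xi z)\sum_{g,h\in G}\kappa(\xi g)\kappa(\xi zh)F(\xi g,g^{-1}zh).
\]
By Proposition~\ref{prp:X}(3), the sum is a function of $[\xi z]$. It is continuous because its lift to $E^{-\infty}$ is. Thus $p_\Jj Y_np_\Jj=\{f_n\mid f\in C(\Jj)\}$. Direct calculation gives $f_0f'_1f''_0=(ff'(f''\circ\sigma))_1$ and $f_1^*f'_1=h_0$, where $h([\xi])=\sum_{e\in s(\xi)E^1}(\bar ff')([\xi e])$. By freeness and Proposition~\ref{prp:X}(3), the map $e\mapsto[\xi e]$ is a bijection of $s(\xi)E^1$ onto $\sigma^{-1}([\xi])$. So $\sigma$ is a covering map and $p_\Jj\Yy p_\Jj$ is its usual correspondence over $C(\Jj)$. The Cuntz--Pimsner algebra of that correspondence is the Deaconu--Renault algebra \cite{DKM}. Since $p_\Jj$ is full in $A$, the inclusions of $p_\Jj Ap_\Jj$ and $p_\Jj\Yy p_\Jj$ form a covariant representation that generates $p_\Jj\hO p_\Jj$. Gauge-invariant uniqueness completes the proof.
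\end{proof}

\section{Left and right creation operators}\label{sec:system}

Let $N=|E^0|$, let $H_n=\ell^2(P_n)$ for $n\ge N$, and let $H=\bigoplus_{n\ge N}H_n$. We put $H_n=0$ for $n<N$.

Let $C$ be a $C^*$-algebra. An adjointable operator $T$ on $H\otimes C$ is \emph{homogeneous of degree $k$} if it has components $T_n:H_n\otimes C\to H_{n+k}\otimes C$. Let $\Rr(C)$ be the closed span of the homogeneous operators whose components lie in $\Kk(H_n,H_{n+k})\otimes C$, and let
\[
\Qq(C)=\Rr(C)/(\Kk(H)\otimes C).
\]
This is a subalgebra of the corona algebra of $\Kk(H)\otimes C$. The class $[T_n]$ of a homogeneous operator has norm $\limsup_n\|T_n\|$.

The norm of an element of $\Rr(C)$ is the supremum of the norms of its truncations to $\bigoplus_{n\le m}H_n\otimes C$, and these lie in $\Kk(H)\otimes C$. So a completely bounded map $C\to C'$, applied entrywise, induces a bounded map $\Qq(C)\to\Qq(C')$, and an injective homomorphism induces an injective homomorphism. There is also an evident homomorphism $\Qq(\CC)\otimes_{\max}C\to\Qq(C)$, and we write $T\otimes c$ for the image of an elementary tensor.

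The following definition isolates what the remaining arguments use.

\begin{dfn}\label{dfn:system}
Let $B$ and $D$ be separable $C^*$-algebras with circle actions, with $D$ nuclear. A \emph{duality system} for $(B,D)$ consists of
\begin{itemize}
\item a homomorphism $\Delta:B\otimes D\to\Qq(\CC)$ such that $\Delta(b\otimes y)$ is the class of an operator of degree $k+l$ whenever $b$ and $y$ have degrees $k$ and $l$;
\item a partial isometry $W\in B\odot D$ of bidegree $(-1,1)$ with $W^*W=WW^*=:p$; and
\item adjointable isometries $V_n:B\to H_n\otimes B$ and $\hV_n:D\to H_n\otimes D$ for $n\ge N$,
\end{itemize}
subject to the following conditions. For $x=\sum_ib_i\otimes y_i\in B\odot D$, put
\[
\Lambda(x,b)=\sum_i\Delta(b\otimes y_i)\otimes b_i\in\Qq(B),\qquad
\widehat\Lambda(x,y)=\sum_i\Delta(b_i\otimes y)\otimes y_i\in\Qq(D).
\]
Write $W^0=p$ and $W^{-j}=(W^*)^j$. Then, for all $j\in\ZZ$ and all $b\in B$ and $y\in D$ of degree $k$, we require that
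\begin{align}
\Lambda(W^j,b)&=[V_{n+k+j}\,b\,V_n^*],\label{eq:D1}\\
\widehat\Lambda(W^j,y)&=[\hV_{n+k-j}\,y\,\hV_n^*].\label{eq:D2}
\end{align}
\end{dfn}

If $B$ is also nuclear, the definition is symmetric under exchanging $B$ with $D$ and $W$ with $W^*$. We now construct a duality system for $(\Oo,\hO)$.

Each $\mu\in E^N$ contains a cycle, so $s(\mu)$ is the source of a left-infinite path. Choose $\theta(\mu)\in\Xx$ with source $s(\mu)$, and put $\theta(\mu w)=\theta(\mu)w$ for $w\in P$. Then $\theta(uw)=\theta(u)w$ whenever $|u|\ge N$. For $z\in P$ and $F\in Y_k$, define operators on $H$ by
\[
L_z\delta_u=\delta_{zu},\qquad R(F)\delta_u=\sum_{w\in P_k}F(\theta(u),w)\delta_{uw}.
\]

\begin{lem}\label{lem:estimates}
Let $F\in Y_k$ and $z\in P$, and let $K\subseteq\Xx$ be compact. As $n\to\infty$,
\begin{enumerate}
\item $\sup_{\xi\in K}\big\|(R(F)-R_\xi(F))|_{\ell^2(s(\xi)P_n)}\big\|\to0$; and
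\item $\big\|[R(F),L_z]|_{H_n}\big\|\to0$ and $\big\|[R(F),L_z^*]|_{H_n}\big\|\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
By linearity we may assume that $F(\xi,w')=\delta_{w,w'}f(\xi)$ for a single $w$. Let $v\in E^0$, and let $\theta_1,\theta_2:vP_n\to\Xx$ be $G$-equivariant. By \eqref{eq:factor}, each fibre of $u\mapsto uw$ lies in one right $G$-orbit. Each orbit contains at most $2M(\supp f)$ points at which $f\circ\theta_1\neq f\circ\theta_2$. So the operator
\[
\delta_u\mapsto\big(f(\theta_1(u))-f(\theta_2(u))\big)\delta_{uw}
\]
on $\ell^2(vP_n)$ has norm at most $(2M(\supp f))^{1/2}\|f\circ\theta_1-f\circ\theta_2\|_\infty$.

The operator in (1) has this form, with $\theta_1=\theta$ and $\theta_2(u)=\xi u$. The commutator $[R(F),L_z]$ is $L_z$ times an operator of this form, with $\theta_1(u)=\theta(zu)$ and $\theta_2=\theta$. In both cases, writing $u=\mu u'$ with $\mu\in E^N$, we have $\theta_i(u)=\theta_i(\mu)u'$ with $\theta_i(\mu)$ in a fixed compact set. So the supremum tends to zero by Lemma~\ref{lem:contract}.

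Finally, $R(F)$ commutes with $L_z^*L_z$. By \eqref{eq:factor}, it commutes with $L_zL_z^*$ on $H_n$ for $n\ge N+|z|$. So on these spaces $[R(F),L_z^*]=-L_z^*[R(F),L_z]L_z^*$.
\end{proof}

Let $\mathcal B$ be the closed span of all homogeneous operators on $H$, and let $\mathcal I$ be the closed span of those with $\|T_n\|\to0$. Both $\mathcal I$ and $\Rr(\CC)$ are ideals of $\mathcal B$, and their intersection is $\Kk(H)$. So $\Qq(\CC)$ is an ideal of $\mathcal B/\mathcal I$.

The $L_z$ satisfy the relations defining $\Oo$, except that the last relation fails on $H_N$. They therefore induce a homomorphism $\Oo\to\mathcal B/\mathcal I$. We have $R\cong\bigoplus_{\mu\in E^N}R_{\theta(\mu)}$, so $R$ is a representation of $\Yy$. The components of each $R(F)$ have finite rank, by properness. By Lemma~\ref{lem:frame}, the operator $R(\varphi)-\sum_{w\in P_1}R(\varphi\hat t_w)R(\hat t_w)^*$ annihilates $R(Y_1)H$, which spans a dense subspace of $\bigoplus_{n>N}H_n$. So this operator is compact, and $R$ induces a homomorphism $\hO\to\Qq(\CC)$. The two homomorphisms commute by Lemma~\ref{lem:estimates}(2). Since $\hO$ is nuclear, we obtain
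\[
\Delta:\Oo\otimes\hO\to\Qq(\CC),\qquad\Delta(t_z\otimes F)=[L_zR(F)].
\]

Next we define the finite sums
\[
W_k=\sum_{w\in P_k}t_w^*\otimes\kappa\hat t_w\in\Oo\odot Y_k,\qquad p=W_0,\qquad W=W_1.
\]

\begin{lem}\label{lem:W}
The element $p$ is a projection, and $W^*W=WW^*=p$.
\end{lem}
\begin{proof}
Regard $W_k$ as the $\Oo$-valued function $W_k(\xi,w)=\kappa(\xi)\kappa(\xi w)t_w^*$. By \eqref{eq:inner} and \eqref{eq:cutoff},
\[
(W_k^*W_k)(\xi,g)=\kappa(\xi)\kappa(\xi g)\,t_g^*\sum_{z\in s(\xi)P_k}\kappa(\xi z)^2t_zt_z^*=\kappa(\xi)\kappa(\xi g)\,t_g^*=p(\xi,g).
\]
So $W_k^*W_k=p$, and the case $k=0$ shows that $p$ is a projection. For $F\in Y_1$ we have
\[
\big(W(W^*F)\big)(\xi,z)=\kappa(\xi z)\sum_g\kappa(\xi g)^2\sum_{z'\in P_1}\kappa(\xi z')\,t_z^*t_{z'}F(\xi,z').
\]
The sum over $g$ is $1$. The product $t_z^*t_{z'}$ equals $t_h^*$ if $z=z'h$, and is zero if there is no such $h\in G$. So the right-hand side is $(pF)(\xi,z)$. Now \eqref{eq:frame} gives $WW^*=p$.
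\end{proof}

Finally, for $n\ge N$, define
\[
V_nb=\sum_{u\in P_n}\kappa(\theta(u))\,\delta_u\otimes t_u^*b,\qquad\hV_ny=\sum_{u\in P_n}\delta_u\otimes\hat t_u^*y.
\]
The first sum is finite, and $V_n^*V_n=\sum_{\mu\in E^n}t_\mu t_\mu^*=1$ by \eqref{eq:cutoff}. By \eqref{eq:frame}, $\hV_n$ is also an adjointable isometry.

\begin{lem}\label{lem:intertwine}
Let $z\in P_k$ and $F\in Y_k$. As $n\to\infty$,
\[
\|(L_z\otimes1)V_n-V_{n+k}t_z\|\to0\qquad\text{and}\qquad\|(R(F)\otimes1)\hV_n-\hV_{n+k}F\|\to0.
\]
\end{lem}
\begin{proof}
The first difference is $\sum_{u\in s(z)P_n}c_u\,\delta_{zu}\otimes t_u^*$, where $c_u=\kappa(\theta(u))-\kappa(\theta(zu))$. Its squared norm is
\[
\Big\|\sum_uc_u^2\,t_ut_u^*\Big\|\le\max_{\mu\in s(z)E^n}\sum_gc_{\mu g}^2\le2M(\supp\kappa)\sup_uc_u^2.
\]
This tends to zero by Lemma~\ref{lem:contract}, as in the proof of Lemma~\ref{lem:estimates}.

The second difference is a column $T$, indexed by $u'\in P_{n+k}$, with finitely many nonzero entries
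\[
T_{u'}=\sum_{uw=u'}F(\theta(u),w)\hat t_u^*-\hat t_{u'}^*F.
\]
Let $C_\xi:\ell^2(s(\xi)P_n)\to H_{n+k}$ be the restriction of $R(F)-R_\xi(F)$. By \eqref{eq:inner}, we have $T_{u'}^*\in Y_n$, and $T_{u'}^*(\xi,u)$ is $\kappa(\xi)$ times the complex conjugate of the $(u',u)$ entry of $C_\xi$. Hence
\[
R_\xi(T_{u'}^*)\delta_g=\kappa(\xi g)L_gC_{\xi g}^*\delta_{u'}\quad\text{for }g\in s(\xi)G.
\]
Now $TT^*$ is a finite matrix over $Y_0$. Its image in the regular representation at $\xi$ is $Z_\xi^*Z_\xi$, where $Z_\xi$ is the row $(\kappa(\xi g)L_gC_{\xi g}^*)_g$. By \eqref{eq:cutoff},
\[
\|T\|=\sup_\xi\|Z_\xi\|\le\sup_{\xi\in\supp\kappa}\|C_\xi\|,
\]
which tends to zero by Lemma~\ref{lem:estimates}(1).
\end{proof}

\begin{prp}\label{prp:system}
The data $(\Delta,W,V_n,\hV_n)$ form a duality system for $(\Oo,\hO)$.
\end{prp}
\begin{proof}
Only \eqref{eq:D1} and \eqref{eq:D2} remain. Let $|u|\le|u'|$. Then $t_{u'}^*t_u$ is $t_w^*$ if $u'=uw$, and is zero otherwise. By \eqref{eq:inner}, $\hat t_u^*\hat t_{u'}=\sum_{w:\,wu=u'}\kappa\hat t_w$. Comparing matrix entries, we see that on $H_n\otimes\Oo$ and $H_n\otimes\hO$ respectively,
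\begin{equation}\label{eq:exact}
\sum_{w\in P_k}R(\kappa\hat t_w)\otimes t_w^*=V_{n+k}V_n^*,\qquad\sum_{w\in P_k}L_w^*\otimes\kappa\hat t_w=\hV_{n-k}\hV_n^*.
\end{equation}

The map $b\mapsto\Lambda(p,b)$ is a homomorphism because $p$ is a projection. There is also a homomorphism sending each $b$ of degree $k$ to $[V_{n+k}bV_n^*]$. To obtain it, compose $b\mapsto(\lambda\mapsto\gamma_\lambda(b))\in C(\TT)\otimes\Oo$ with $f\otimes b\mapsto f(U)\otimes b$, and conjugate by $\bigoplus_nV_n$. By \eqref{eq:exact} and Lemma~\ref{lem:intertwine},
\[
\Lambda(p,t_z)=[(L_z\otimes1)V_nV_n^*]=[V_{n+|z|}t_zV_n^*],
\]
so the two homomorphisms agree. This is \eqref{eq:D1} for $j=0$. In the same way,
\[
\widehat\Lambda(p,F)=[(R(F)\otimes1)\hV_n\hV_n^*]=[\hV_{n+k}F\hV_n^*]\quad\text{for }F\in Y_k,
\]
which gives \eqref{eq:D2} for $j=0$. For other $j$, multiply on the left by powers of the operators in \eqref{eq:exact} with $k=1$, or of their adjoints.
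\end{proof}

\section{Nuclearity and gauge-invariant ideals}\label{sec:ideals}

By the choice of $\kappa$, the projection $p$ lies in $Z\odot\hO$, where $Z=\lsp\{t_g^*\mid g\in\Nn\}$. We may take $\Nn=\Nn^{-1}$, so that $Z=\lsp\{t_g\mid g\in\Nn\}$. Both results of this section come from slicing \eqref{eq:D1} along a basis of $Z$. The first is closely related to amenability of the groupoid of germs \cite{Nek09,MS}, but a direct proof is short.

\begin{prp}\label{prp:nuclear}
The algebra $\Oo$ is nuclear.
\end{prp}
\begin{proof}
Let $C$ be a unital $C^*$-algebra, put $B'=\Oo\otimes_{\max}C$, and let $I$ be the kernel of $B'\to\Oo\otimes C$. This ideal is invariant under $\gamma\otimes\id$, so it suffices to show that every fixed element $x\in I$ is zero.

Write $p=\sum_ib_i\otimes y_i$ with the $b_i$ linearly independent. The formula $T_i(b\otimes c)=\Delta(b\otimes y_i)\otimes c$ defines bounded maps $T_i:B'\to\Qq(C)\subseteq\Qq(B')$. For each fixed element $x\in B'$ we have
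\begin{equation}\label{eq:max}
\sum_i(b_i\otimes1)T_i(x)=[V_nxV_n^*]\quad\text{in }\Qq(B').
\end{equation}
Indeed, this is \eqref{eq:D1} when $x=b\otimes c$ with $b$ of degree zero, and such tensors span a dense subspace of the fixed-point algebra.

Now let $x\in I$ be fixed. Choose bounded functionals $\psi_i$ on $\Oo$ with $\psi_i(b_l)=\delta_{i,l}$. The slice map $\psi_i\otimes\id:B'\to C$ factors through $\Oo\otimes C$, so it annihilates the entries of $V_nxV_n^*$. Applying it to \eqref{eq:max} gives $T_i(x)=0$ for each $i$. Hence $\|x\|=\|[V_nxV_n^*]\|=0$.
\end{proof}

For gauge-invariant ideals $I$ of $\Oo$ and $J$ of $\hO$, define
\[
I^\perp=\{y\in\hO\mid\Delta(I\otimes y)=0\},\qquad J^\perp=\{b\in\Oo\mid\Delta(b\otimes J)=0\}.
\]
These are ideals because $\Delta$ is a homomorphism. They are gauge invariant because $\Delta$ intertwines the diagonal circle action with the action coming from the grading of $H$.

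\begin{prp}\label{prp:ideals}
\begin{enumerate}
\item Each gauge-invariant ideal $I$ of $\Oo$ is generated by $I\cap Z$, and satisfies $p\in I\odot\hO+\Oo\odot I^\perp$.
\item The map $I\mapsto I^\perp$ is an inclusion-reversing bijection between the gauge-invariant ideals of $\Oo$ and those of $\hO$. There are finitely many such ideals.
\item If $I_1\subseteq I_2$ are gauge-invariant ideals of $\Oo$, then $(I_2/I_1,\,I_1^\perp/I_2^\perp)$ admits a duality system.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Choose a basis $b_1,\dots,b_m$ of $Z$ such that $b_{l+1},\dots,b_m$ is a basis of $I\cap Z$, and write $p=\sum_ib_i\otimes y_i$. For $b$ of degree $k$, equation \eqref{eq:D1} reads
\begin{equation}\label{eq:slice}
\sum_{i=1}^m\Delta(b\otimes y_i)\otimes b_i=[V_{n+k}bV_n^*].
\end{equation}
For any ideal $I'$, the image of the right-hand side in $\Qq(\Oo/I')$ has norm $\|b+I'\|$.

Take $b\in I$ and $I'=I$. Since $b_1,\dots,b_l$ are linearly independent modulo $I$, slicing gives $\Delta(b\otimes y_i)=0$ for $i\le l$. So $y_1,\dots,y_l\in I^\perp$, which proves the assertion about $p$.

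Next take $b\in I^{\perp\perp}$, and let $I'$ be the ideal generated by $I\cap Z$. The terms of \eqref{eq:slice} with $i\le l$ vanish, and the others vanish in $\Qq(\Oo/I')$. So $b\in I'$. Thus $I^{\perp\perp}\subseteq I'\subseteq I\subseteq I^{\perp\perp}$, and all three ideals coincide.

(2) We have just seen that $I^{\perp\perp}=I$. The symmetric argument, using \eqref{eq:D2}, gives $J^{\perp\perp}=J$. By (1), a strictly increasing chain of gauge-invariant ideals has length at most $\dim Z$. A distributive lattice of finite length is finite.

(3) Put $Q=I_2/I_1$ and $\hQ=I_1^\perp/I_2^\perp$. These algebras are nuclear. The restriction of $\Delta$ to $I_2\otimes I_1^\perp$ vanishes on $I_1\otimes I_1^\perp$ and on $I_2\otimes I_2^\perp$, so it descends to $Q\otimes\hQ$. Since $W^j=pW^j$, part (1) gives
\begin{equation}\label{eq:Wideal}
W^j\in I_i\odot\hO+\Oo\odot I_i^\perp\quad\text{for }i=1,2.
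\end{equation}
So the image $W_Q$ of $W$ in $(\Oo/I_1)\odot(\hO/I_2^\perp)$ lies in both $(\Oo/I_1)\odot\hQ$ and $Q\odot(\hO/I_2^\perp)$, and hence in $Q\odot\hQ$. The $V_n$ and $\hV_n$ induce adjointable isometries over $\Oo/I_1$ and $\hO/I_2^\perp$, and these restrict to the ideals $Q$ and $\hQ$.

Take a homogeneous $b\in I_2$ and map \eqref{eq:D1} into $\Qq(\Oo/I_1)$. By \eqref{eq:Wideal} with $i=1$, the left-hand side involves $\Delta$ only on $I_2\otimes I_1^\perp$, so it becomes $\Lambda(W_Q^j,b+I_1)$. Both sides lie in the subalgebra $\Qq(Q)$, and we obtain \eqref{eq:D1} for $(Q,\hQ)$. Symmetrically, taking $y\in I_1^\perp$ and mapping \eqref{eq:D2} into $\Qq(\hO/I_2^\perp)$ gives \eqref{eq:D2} for $(Q,\hQ)$.
\end{proof}

For the singular ideal of a contracting group, the generation statement in (1) also follows from \cite[Proposition~4.8]{GNSV} and \cite[Corollary~6.4]{GH}.

\section{$KK$-duality via Fock space}\label{sec:duality}

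We can now state our main result.

\begin{thm}\label{thm:main}
Let $(G,E)$ be a contracting self-similar action of a countable groupoid on a finite directed graph with no sources. Then $\Oo(G,E)$ and $\hO(G,E)$ are nuclear and $KK$-dual. In particular,
\[
K^*(\Oo(G,E))\cong K_{*+1}(\hO(G,E))\quad\text{and}\quad K_*(\Oo(G,E))\cong K^{*+1}(\hO(G,E)).
\]
Moreover, $I\mapsto I^\perp$ is an inclusion-reversing bijection between their finite lattices of gauge-invariant ideals. For any gauge-invariant ideals $I_1\subseteq I_2$ of $\Oo(G,E)$, the algebras $Q=I_2/I_1$ and $\hQ=I_1^\perp/I_2^\perp$ have the following properties.
\begin{enumerate}
\item They are $KK$-dual.
\item They satisfy the UCT and have finitely generated $K$-theory.
\item We have $\rank K_0(Q)=\rank K_1(Q)$, and $K_i(Q)\cong K_i(\hQ)$ for $i=0,1$. Hence $Q$ is $KK$-equivalent to $\hQ$, and is $KK$-dual to itself.
\end{enumerate}
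\end{thm}

It remains to compute the Kasparov products. The untwisting step in the next proof is that of Kaminker and Putnam \cite{KP}.

\begin{prp}\label{prp:product}
Suppose that $B$ and $D$ are nuclear and that $(B,D)$ admits a duality system. Then $B$ and $D$ are $KK$-dual, with duality classes satisfying $\langle\beta,\mu\rangle=0$.
\end{prp}
\begin{proof}
The element $W$ is a unitary in $p(B\otimes D)p$. Let $\beta\in KK(S,B\otimes D)$ be the class of the homomorphism $f\mapsto f(W^*)$. Since $\Qq(\CC)$ is contained in the Calkin algebra of $H$, the map $\Delta$ is the Busby invariant of an extension. This extension is semisplit by the Choi--Effros theorem, so it defines $\mu\in KK^1(B\otimes D,\CC)$.

The class $\beta\otimes_B\mu$ is represented by the extension of $S\otimes D$ by $\Kk(H)\otimes D$ with Busby invariant $f\otimes y\mapsto\widehat\Lambda(f(W^*),y)$, where $\widehat\Lambda$ is extended by continuity. Let $U$ act on $\ell^2=\ell^2(\{N,N+1,\dots\})$, and let $\hV=\bigoplus_n\hV_n:\ell^2\otimes D\to H\otimes D$. For $y$ of degree $k$, equation \eqref{eq:D2} gives
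\[
\widehat\Lambda(f(W^*),y)=\hV\big(f(U)U^k\otimes y\big)\hV^*
\]
modulo compact operators. This holds first for trigonometric polynomials $f$, and then for all $f\in C(\TT)$ by continuity. Conjugating by an adjointable isometry adds a zero summand to an extension, and so does not change its class. Therefore
\[
\beta\otimes_B\mu=\Theta^*(\mathfrak t\otimes\id_D),
\]
where $\Theta$ is the automorphism of $S\otimes D=C_0(\TT\setminus\{1\},D)$ given by $\Theta(h)(\lambda)=\gamma_\lambda(h(\lambda))$. Writing $\lambda=e^{2\pi i\tau}$ with $0<\tau<1$, the automorphisms
\[
\Theta_a(h)(e^{2\pi i\tau})=\gamma_{e^{2\pi ia\tau}}\big(h(e^{2\pi i\tau})\big),\qquad0\le a\le1,
\]
form a homotopy from the identity to $\Theta$. Hence $\beta\otimes_B\mu=\id_D$.

The same calculation with \eqref{eq:D1} produces $f(U^*)$ in place of $f(U)$. The reflection $\lambda\mapsto\bar\lambda$ induces $-1$ in $KK(S,S)$, so $\beta\otimes_D\mu=-\id_B$.

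Up to sign, $\langle\beta,\mu\rangle$ is the Fredholm index of a lift of $1+\Delta(W-p)$. Both $W$ and $p$ have total degree zero. So there is a lift of the form $\bigoplus_n(1+T_n)$ with $T_n\in\Kk(H_n)$. Every summand has index zero, and hence so does this Fredholm operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nuclearity is Proposition~\ref{prp:nuclear}, and the statement about lattices is Proposition~\ref{prp:ideals}(2). Propositions \ref{prp:ideals}(3) and~\ref{prp:product} give (1), with $\langle\beta,\mu\rangle=0$. Taking $I_1=0$ and $I_2=\Oo$ gives the duality of $\Oo$ and $\hO$.

Let $J$ be a gauge-invariant ideal of $\hO$. The image of $\Yy$ in $\hO/J$ is a correspondence over the image of $A$, which is of type~I. By \eqref{eq:frame}, its left action is injective and by compact operators, and its inclusion in $\hO/J$ is covariant. By gauge-invariant uniqueness, $\hO/J$ is its Cuntz--Pimsner algebra, and so satisfies the UCT. Now $\hQ$ is the kernel of the surjection $\hO/I_2^\perp\to\hO/I_1^\perp$ of nuclear UCT algebras, so it satisfies the UCT too. Lemma~\ref{lem:standard} gives (2) and (3).
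\end{proof}

With Proposition~\ref{prp:regular}, we recover \cite[Theorem~8.1]{BBGHSW} without its connectivity hypothesis.

\begin{cor}
Let $(G,E)$ be a faithful, regular, contracting action on a finite directed graph with no sources. Then $\Oo(G,E)$ is $KK$-dual to the $C^*$-algebra of the Deaconu--Renault groupoid of $(\Jj,\sigma)$.
\end{cor}

\section{The essential algebra and its dual}\label{sec:ess}

Until the examples, we assume that the action is faithful and that $E$ is strongly connected and not a simple cycle. Every nonempty open subset of $E^\infty$ or $E^{-\infty}$ is then uncountable. We write $\precsim$ for Cuntz subequivalence.

Our first lemma is essentially known. Its proof adapts Nekrashevych's argument for groups \cite{Nek09}, and the quotient it produces is the essential algebra, in the sense of \cite{KM}, of the groupoid of germs.

\begin{lem}\label{lem:ess}
The algebra $\Oo$ has a largest proper ideal $I_\ess$. This ideal is gauge invariant, and $\Oo_\ess=\Oo/I_\ess$ is simple and purely infinite.
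\end{lem}
\begin{proof}
The category $P$ acts on the left of $E^\infty$. For $w,w'\in P$ with the same source, consider the closed set $\{y\mid wy=w'y\}$. If $|w|\ne|w'|$, the equation determines the edges of $y$ recursively, so this set has at most one point. By the Baire category theorem, there is $x\in E^\infty$ none of whose tails lies in the boundary of any of these sets.

Let $y$ be a tail of $x$, and let $\nu$ be a sufficiently long initial segment of $y$. If $wy=w'y$, then $|w|=|w'|$, and faithfulness gives $w\nu=w'\nu$. If $wy\ne w'y$, then $t_{w\nu}$ and $t_{w'\nu}$ have orthogonal ranges. Hence
\begin{equation}\label{eq:generic}
t_{w\nu}^*t_{w'\nu}=\delta_{wy,w'y}\,t_{s(\nu)}.
\end{equation}

Let $X$ be the set of all paths $wy$ with $w\in P$ and $y$ a tail of $x$. Represent $\Oo$ on $\ell^2(X)$ by $\pi(t_w)\delta_{x'}=\delta_{wx'}$, and put $I_\ess=\ker\pi$. If $y$ is obtained by deleting $k$ edges from $x$, give $wy$ degree $|w|-k$. This is well defined by the previous paragraph. The resulting grading implements the gauge action, so $I_\ess$ is gauge invariant.

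A finitely supported unit vector in $\ell^2(X)$ can be written as $\zeta=\sum_i\zeta_i\delta_{w_iy}$ for a single tail $y$. For an initial segment $\nu$ of $y$, put $c_\nu=\sum_i\zeta_it_{w_i\nu}$. Let $b=t_ut_{u'}^*$. For long $\nu'$, each of $t_u^*t_{w_i\nu'}$ and $t_{u'}^*t_{w_i\nu'}$ is zero or of the form $t_z$. So \eqref{eq:generic} shows that $c_\nu^*bc_\nu=\langle\zeta,\pi(b)\zeta\rangle t_{s(\nu)}$ for long $\nu$. In particular $\|c_\nu\|=1$ for long $\nu$. By density,
\[
\big\|c_\nu^*bc_\nu-\langle\zeta,\pi(b)\zeta\rangle t_{s(\nu)}\big\|\to0\quad\text{for all }b\in\Oo.
\]
So if $b\ge0$ and $\pi(b)\neq0$, then $t_v\precsim b$ for some vertex $v$. Since $C^*(E)$ is simple and purely infinite, $1\oplus1\precsim t_v\precsim b$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:dual ess}
We have $p_\Jj\oplus p_\Jj\precsim y$ for every nonzero positive $y\in\hO$.
\end{lem}
\begin{proof}
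Call $\xi\in\Xx$ \emph{generic} if its stabiliser is trivial and $[\xi]$ is not periodic under $\sigma$. We first show that generic points are dense. By faithfulness, extending a path once for each element of $\Nn$, we find a path $\nu$ such that each $k\in\Nn$ that fixes $\nu$ restricts to a unit there. As in the proof of Proposition~\ref{prp:regular}, $q(x)$ has trivial stabiliser whenever $x$ contains $\nu$. The fibres of $E^{-\infty}\to\Jj$ are finite \cite[Corollary~3.7]{BBGHSW}. So if $[q(x)]$ is periodic, then $x$ is eventually periodic, and there are only countably many such $x$. Every cylinder contains uncountably many paths containing $\nu$, and density follows. Finiteness of the fibres also shows that nonempty open subsets of $\Xx$ are infinite.

Next we find a nonzero positive $\varphi\in C_c(\Xx)$ with $\varphi\precsim y$. Scale $y$ so that its average over the gauge action has norm $1$. Choose $y'=\sum_{|k|\le m}y_k$ with $\|y-y'\|<1/4$, where $y_{-k}=y_k^*$ and $y_k\in\lsp Y_{n+k}Y_n^*$ for $k\ge0$. By \eqref{eq:frame}, one $n$ serves for all $k$. The element $y_0\in\Kk(\Yy^{\otimes n})$ has spectrum meeting $(3/4,\infty)$. So the same is true of $F^*y_0F\in Y_0$ for some $F\in Y_n$ with $\|F\|\le1$. Hence there are $\xi\in\Xx$ and a finitely supported unit vector $\zeta\in\ell^2(s(\xi)G)$ such that the continuous function
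\[
\psi(\xi')=\langle\zeta,R_{\xi'}(F^*y_0F)\zeta\rangle,\qquad s(\xi')=s(\xi),
\]
exceeds $3/4$ at $\xi$. We may take $\xi$ to be generic. By properness and continuity of $\sigma$, there is then a neighbourhood $O$ of $\xi$ on which $\psi>3/4$, such that $Ow\cap O=\varnothing$ for every non-unit $w\in P$ with $|w|\le m$.

Take a nonzero positive $\varphi\in C_c(O)$, define $a\in Y_0$ by $a(\xi',g)=\varphi(\xi')\zeta(g)$, and put $c=Fa$. Each element of $a^*Y_ka$ is supported on arrows from $O$ to $O$. So $a^*a=\varphi^2$, $c^*y_0c=\varphi^2\psi$, and $c^*y_kc=0$ for $k\ne0$. Since $c^*c\le\varphi^2$, we obtain $c^*yc\ge\varphi^2/2$. Thus $\varphi\precsim y$.

The clopen sets $\Jj_v=\{[\xi]\mid s(\xi)=v\}$ cover $\Jj$, and any two are equal or disjoint. So $p_\Jj$ is an orthogonal sum of projections $(1_{\Jj_v})_0$. The function $\varphi$ dominates sums of arbitrarily many disjointly supported nonzero positive functions. It therefore suffices to prove that $(1_{\Jj_v})_0\precsim\varphi$ for every $v$ and every nonzero positive $\varphi\in C_c(\Xx)$.

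Choose a compact set $K\subseteq s^{-1}(v)$ that maps onto $\Jj_v$, and $\omega\in\Omega$ with $\varphi(q(\omega))>0$. For each vertex $v'$ choose $\mu_{v'}\in vE^*v'$. Apply Lemma~\ref{lem:contract} to the union of $q(E^{-\infty})$ and the sets $K\mu_{v'}$. Since $q(\omega)\in q(E^{-\infty})\omega_n$, it shows that for large $n$ the element $w=\mu_{r(\omega_n)}\omega_n$ satisfies $\varphi(\xi w)>0$ for all $\xi\in K$. Define $F'\in Y_{|w|}$ by $F'(\xi,u)=\kappa(\xi)\varphi(\xi u)$. Then $F'\in\varphi Y_{|w|}$, and $F'^*F'=h_0$, where $h([\xi])=\sum_{u\in P_{|w|}}\varphi(\xi u)^2$. As $h>0$ on $\Jj_v$, we conclude that $(1_{\Jj_v})_0\precsim F'^*F'\precsim\varphi$.
\end{proof}

\begin{thm}\label{thm:ess}
Let $(G,E)$ be a faithful contracting action on a strongly connected finite graph that is not a simple cycle. Then $\Oo_\ess$ and $p_\Jj\hO p_\Jj$ are unital UCT Kirchberg algebras with finitely generated $K$-theory. They are $KK$-dual and stably isomorphic.
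\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual ess}, the ideal $J$ generated by $p_\Jj$ is the smallest nonzero ideal of $\hO$, and it is simple and purely infinite. It is gauge invariant because $p_\Jj$ has degree zero. By Lemma~\ref{lem:ess}, $I_\ess$ is the largest proper gauge-invariant ideal of $\Oo$. So $J=I_\ess^\perp$. Now apply Theorem~\ref{thm:main} to $I_\ess\subseteq\Oo$. Since $p_\Jj\hO p_\Jj$ is a full corner of $J$, the stable isomorphism follows from the Kirchberg--Phillips theorem \cite{Ph}.
\end{proof}

\begin{exm}\label{ex:spinal}
Let $\Gamma=(\ZZ/2)^m$, let $\rho$ be an automorphism of $\Gamma$, and let $\epsilon:\Gamma\to\ZZ/2$ be a nonzero homomorphism such that the maps $\epsilon\circ\rho^n$ separate points. Let $E$ have one vertex and two edges $0$ and $1$. Let $a$ exchange the edges, with trivial restrictions. Let $b\in\Gamma$ fix both edges, with $b|_0=a^{\epsilon(b)}$ and $b|_1=\rho(b)$. The group $G$ of tree automorphisms generated by $a$ and $\Gamma$ is contracting, with $\Nn=\{a\}\cup\Gamma$ \cite{Su}. For $m=2$ it is the Grigorchuk group if $\rho$ has order $3$, and the Grigorchuk--Erschler group if $\rho$ has order $2$. None of these actions is regular.

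The only nontrivial asymptotic equivalences are those between $\cdots11100\mu$ and $\cdots11101\mu$. So $(\Jj,\sigma)$ is the same for all of these groups; it is the tent map on an interval \cite{Nek05,Su}. The endpoints are the orbits of $q(\cdots1110)$ and $q(\cdots111)$. These points have stabilisers $\langle a\rangle$ and $\Gamma$, and all other orbits are free. Thus $A$ is an extension of an algebra Morita equivalent to $C^*(\langle a\rangle)\oplus C^*(\Gamma)$ by one Morita equivalent to $C_0(0,1)$. The boundary map is the difference of dimensions. So $K_1(A)=0$, and $K_0(A)$ consists of the pairs $(\pi,\pi')$ of virtual representations of $\langle a\rangle$ and $\Gamma$ of equal dimension.

The map $[\Yy]$ sends an equivariant bundle to the bundle whose fibre at $\xi$ is the sum of the original fibres at $\xi0$ and $\xi1$. Hence
\[
[\Yy](\pi,\pi')=\big((\dim\pi)(1+\operatorname{sgn}),\ \pi\circ\epsilon+\pi'\circ\rho\big).
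\]
The classes $(0,\chi-1)$, for $\chi$ a nontrivial character of $\Gamma$, are permuted by $[\Yy]$. On the quotient of $K_0(A)$ by their span, in the basis $(1,1)$, $(\operatorname{sgn}-1,0)$, the map $1-[\Yy]$ is triangular with diagonal entries $-1$ and $1$. So the kernel and cokernel of $1-[\Yy]$ are both $\ZZ^l$, where $l$ is the number of $\rho$-orbits of nontrivial characters. Theorem~\ref{thm:main} now gives
\[
K_0(\Oo)\cong K_1(\Oo)\cong K^0(\Oo)\cong K^1(\Oo)\cong\ZZ^l.
\]
For the Grigorchuk group $l=1$, in agreement with the computation of Miller and Steinberg \cite{MS}. For the Grigorchuk--Erschler group $l=2$. So no algebra that depends only on $(\Jj,\sigma)$ can be dual to $\Oo(G,E)$ for both groups.
\end{exm}

\begin{exm}\label{ex:sharp}
Let $G$ be the additive group of rationals with odd denominator, acting on $\{0,1\}$ by the rule $g+e=g\cdot e+2g|_e$. This is translation on the $2$-adic integers, so it is faithful and regular. The algebra $\Oo(G,E)$ is a Cuntz--Pimsner algebra over $C^*(G)$, so it is nuclear and satisfies the UCT. Since $g|_0+g|_1=g$, the correspondence acts as the identity on $K_1(C^*(G))\cong G$. Hence $K_1(\Oo(G,E))$ contains $G$, which is not finitely generated. By Lemma~\ref{lem:standard}, $\Oo(G,E)$ has no $KK$-dual. So contraction cannot be dropped from Theorem~\ref{thm:main}.

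Nor can gauge invariance. The trivial action on a single loop gives $\Oo=C(\TT)$. The algebra of continuous functions on a Cantor set is a quotient of this, and it has no $KK$-dual, again by Lemma~\ref{lem:standard}.
\end{exm}

\end{document}
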